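# Bounds on the growth of primordial black holes in free-streaming radiation from the full Einstein equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much mass a primordial black hole (PBH) can absorb from collisionless radiation when the back-reaction on the radiation and on the geometry is kept exactly. For the spherically symmetric Einstein–Vlasov equations we prove that a hole which is a small disturbance of the Friedmann universe at a time $t_0$ has bounded mass afterwards: the mass inside a sphere of radius $R$ around it grows by less than $R^2/t_0$. No capture cross section, stationary flow or unperturbed bath is assumed. We then show that a hole of any size cannot grow self-similarly inside a Friedmann exterior. The critical solution that underlies recent claims of runaway absorption therefore does not exist in general relativity.

## 1. Introduction

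Limits on the abundance of PBHs can be translated into statements about the early universe only if we know how much mass the holes gained after they formed. The usual estimate goes back to Zel'dovich and Novikov [1]. It multiplies the capture cross section by the background density $\bar\rho=3/(32\pi t^2)$. With $G=c=1$,

$$
\frac{dM}{dt}=27\pi M^2\bar\rho=\frac{81}{32}\frac{M^2}{t^2},\qquad 
M(\infty)=\frac{M_i}{1-\frac{81}{32}M_i/t_i}. \tag{1}
$$

Custodio and Horvath [2] used this law to argue that the fractional gain is of order $M_i/t_i$. With their normalizations of the density and the formation time they found at most $0.04$. Haque, Karmakar and Mambrini [3] have recently drawn the opposite conclusion from the same law, namely that holes with $M_i/t_i>32/81$ grow without bound. Similar runaways are discussed in [4, 5].

Equation (1) cannot settle the matter, because it leaves the bath and the metric unperturbed. Kallifatides, Papanikolaou and Saridakis [6] added a phenomenological depletion of the coupled plasma. They left the free-streaming flux undepleted and noted that a fully dynamical treatment is needed. For perfect fluids, Carr and Hawking [7] excluded self-similar growth inside a Friedmann exterior; see [8] for extensions and [9] for simulations. These results do not cover free-streaming particles, which are the matter that eq. (1) describes. For such particles Taylor [10] proved that the Friedmann universe is stable in spherical symmetry, but without a black hole.

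Here we treat free-streaming radiation and a hole together, with no approximation to the field equations. Section 2 gives the exact equations. Section 3 proves the bound on the mass gain, and Section 4 excludes self-similar growth. A quadratic inequality needed in Section 3 is proved in the Appendix. Hawking emission is ignored throughout.

## 2. Absorption of mass with back-reaction

We consider spherically symmetric spacetimes filled with massless particles that move on null geodesics ("rays"). At large radius the solution is the flat Friedmann universe, with $a=t^{1/2}$, $H=1/2t$ and $\bar\rho=3H^2/8\pi$. Let $r$ be the area radius and $m$ the Misner–Sharp mass, $1-2m/r=|\nabla r|^2$. On the time–radius plane the Einstein equations are

$$
\nabla_a\nabla_b r=\frac{m}{r^2}g_{ab}-4\pi r\,(T_{ab}-g_{ab}T^c{}_c). \tag{2}
$$

We extend cosmic time inwards by requiring that the unit normal $n$ of each slice satisfy $n(r)=V$, where $V=Hr$. Then

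$$
ds^2=-N^2dt^2+\frac{(dr-NV\,dt)^2}{\Gamma^2}+r^2d\Omega^2,\qquad \Gamma^2=1-\frac{2m}{r}+V^2 . \tag{3}
$$

Each slice is found by integrating an ordinary differential equation inwards, and the slicing persists while $N$ and $\Gamma$ stay positive. In the background $N=\Gamma=1$. We write $e=\Gamma\partial_r$ and $\gamma=\Gamma+V$.

A particle has momentum $k=\omega\ell$, where $\ell=n+\mu e+(\text{tangential part})$ is null. The stress tensor is $T=\bar\rho\langle I\,\ell\otimes\ell\rangle$. The brackets denote the average over directions, and the intensity $I(t,r,\mu)\ge0$ equals $1$ in the background. Along a ray, $\bar\rho I/\omega^4$ is constant by Liouville's theorem, and so is $L=r\omega\sqrt{1-\mu^2}$. Hence so is

$$
F=H^2r^4I\,(1-\mu^2)^2 . \tag{4}
$$

Equation (2) gives the radial expansion of the slices, $K=H-4\pi r\bar\rho\langle I\mu\rangle/\Gamma$, and

$$
\partial_r m=4\pi r^2\bar\rho\,\langle I(1+V\mu/\Gamma)\rangle, \tag{5}
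$$

$$
\Gamma^2\partial_rN=N\Big(\frac m{r^2}+4\pi r\bar\rho\langle I\mu^2\rangle+H^2r\Big)-2H^2r . \tag{6}
$$

Along a curve with radial velocity $w$ relative to $n$,

$$
\frac{dr}{dt}=N(V+\Gamma w),\qquad 
\frac{dm}{dt}=4\pi r^2N\bar\rho\,\langle I(w-\mu)(\Gamma+V\mu)\rangle . \tag{7}
$$

This is the exact replacement for eq. (1). To use it we must bound the ingoing intensity, and for that purpose we define

$$
Z=\frac{I^{1/4}(1-\mu)}{\gamma},\quad 
p=\frac1\gamma\sqrt{\frac{1-\mu}{1+\mu}},\quad 
\mathcal T=\frac{3V^2}{2\gamma^2}\langle I(1-\mu)^2\rangle,\quad 
\Pi=\frac32V^2\langle I(1-\mu^2)\rangle . \tag{8}
$$

Put $\ell_\pm=n\pm e$ and $Q=-k\cdot\ell_+/\ell_+(r)=\omega(1-\mu)/\gamma$. Along a ray, $Z\propto aQ$ and $p=Qr/L$. The boost of $\ell_+$ under transport cancels in $Q$, leaving

$$
\frac{d\ln Q}{dt}=-N\Big[\frac{(1+\mu)\gamma}{r}+\frac{\nabla\nabla r\,(n+\mu e,\ell_+)}{\gamma}\Big].
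$$

By eq. (2), $\nabla\nabla r(\ell_+,\ell_+)=-\gamma^2\mathcal T/r$ and $\nabla\nabla r(\ell_-,\ell_+)=(\Pi-2m/r)/r$. Therefore

$$
\frac{d\ln Z}{dt}=H+\frac Nr\Big[(1+\mu)\gamma\Big(\frac{\mathcal T}2-1\Big)+\frac{1-\mu}{2\gamma}\Big(\frac{2m}r-\Pi\Big)\Big], \tag{9}
$$

$$
\frac{d\ln p}{dt}=\frac{N(1+\mu)\gamma}{2r}\Big[\mathcal T-1-p^2\Big(1-\frac{4m}r+\Pi\Big)\Big]. \tag{10}
$$

## 3. Mass gain of a small hole

We enclose the hole in a sphere $r=r_0$, inside which the field may be strong and time dependent. Outside it we measure the disturbance with the convex function $f(I)=I-\frac43I^{3/4}+\frac13$, which vanishes only at $I=1$.

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $m\ge0$ in $r\ge r_0$, and suppose that at $t=t_0$:*

1. *$Hr_0\le\varepsilon$, and the solution is exactly Friedmann for $V\ge1+\varepsilon$.*
2. *In $r\ge r_0$ we have $m\le\varepsilon r_0+H^2r^3$, $|\Gamma-1|\le\varepsilon$ and $\int\langle f(I)\rangle V^2dV\le\varepsilon$.*
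3. *Each ray either starts in $r\ge r_0$ with $I\le9/8$, or has $F\le\varepsilon r_0^2$ and starts inside $r_0$ or with $\mu\ge3/4$.*

*Then, for as long as the solution is smooth in $r\ge r_0$, no sphere there is trapped, and for $R=5r_0$*

$$
m(t,R)\le m(t_0,R)+R^2\Big(\frac1{t_0}-\frac1t\Big). \tag{11}
$$

The mass decreases inwards along ingoing radial rays in the untrapped region [11], so eq. (11) also bounds the mass of the hole. The last hypothesis allows a shadow of any depth, and also radiation streaming out from the collapse.

For an example, take a Schwarzschild hole of mass $M\le\varepsilon^2t_0$ in an Einstein–Straus cavity [12] with a smoothed edge. The hypotheses hold with $r_0=2M/\varepsilon$. Equation (11) then gives $\delta M/M\le100\,\varepsilon^{-2}M/t_0$, which is the scaling found in [2].

The proof is a continuity argument. We choose small constants $\delta,V_1,\theta,\varepsilon$ in this order, each small in terms of the preceding ones. The symbol $C$ denotes absolute constants, and $o(1)$ denotes quantities that these choices make as small as we wish. By causality the region $V\ge1+\varepsilon$ remains exactly Friedmann, and rays only leave it. We call $r\ge r_0,\ V\le V_1$ the *inner zone* and $V_1\le V\le1+\varepsilon$ the *outer zone*. Put

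$$
\lambda=\varepsilon^{1/2}r_0,\qquad Y(t)=\int_\theta^{1+\varepsilon}\langle f(I)\rangle\frac{V^2dV}{\Gamma}.
$$

Suppose that, up to some time,

$$
\begin{aligned}
&|N-1|\le V_1,\quad m/r\le\lambda/r+V_1^{1/2}V,\quad \mathcal T-\Pi/4\le\tfrac12 &&\text{in the inner zone},\\
&|N-1|+|\Gamma-1|\le\theta^{1/2}&&\text{in the outer zone},\\
&(1+V)\mathcal T\le1.98&&\text{in both},\\
&Y\le C_*\theta^2 ,
\end{aligned} \tag{12}
$$

where $C_*$ is an absolute constant fixed below. These imply $N,\Gamma=1+o(1)$ everywhere. We shall improve each inequality strictly. At $t_0$ they hold strictly, by the hypotheses and the same estimates on the initial slice. They will therefore hold at all times.

### 3.1 The ingoing intensity

Let $\Psi=V+\min(V,V_1)-3\lambda/r$. We claim that $Ze^\Psi$ does not increase along rays in either zone. We use eq. (9), discard the term in $\Pi\ge0$, and insert $\dot r=N(V+\Gamma\mu)$ and $\dot V=H(\dot r-2V)$. The resulting upper bound on $d(\ln Z+\Psi)/dt$ is affine in $\mu$, so it suffices to test $\mu=\pm1$.

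| | $\mu=-1$ | $\mu=+1$ |
|---|---|---|
| inner zone | $-(1-o(1))(H+\lambda/r^2)$ | $-(0.02-o(1))/r$ |
| outer zone | $-HV^2/(1+V)$ | $H[(1+V)\mathcal T-2-V^2]/V$ |

The entries for the outer zone carry errors of at most $H\theta^{1/2}$ times a constant depending on $V_1$. All four bounds are negative, which proves the claim.

Call a ray *ordinary* if it entered through $V=1+\varepsilon$, or started in $r\ge r_0$ with $I\le9/8$, and has not since been inside $r_0$. Such rays satisfy

$$
Z\le(1+o(1))\Big(\frac98\Big)^{1/4}e^{1-V},\qquad 
H^2F\le(1+o(1))\,\frac98\Big(\frac{1+V}2\Big)^4 . \tag{13}
$$

The first bound follows from the claim, because $2e^V/(1+V)\le e$ for $V\le1$.

The second holds at the starting time $t_s$, when $H^2F\le\frac98V^4$. It holds for $t\ge4t_s$ because $H^2F\propto t^{-2}$. In between it follows from

$$
\frac{d}{dt}\ln\big[t^{1/2}(1+V)\big]=H\,\frac{1+\mu+o(1)}{1+V}\ge-o(1)H .
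$$

Call the remaining rays *exceptional*. An ordinary ray that crosses $r_0$ inwards has $\mu\le0$. Hence $I\le C$ by eq. (13), and $F\le CH^2r_0^4\le\varepsilon r_0^2$. Thus all exceptional rays have $F\le\varepsilon r_0^2$.

A ray that crosses $r_0$ outwards has $p\le1.1$, and one that starts with $\mu\ge3/4$ has $p<1/2$. In the inner zone the bracket in eq. (10) is at most $-1/2$ whenever $p\ge1/2$. Also $d\ln r/dt\le N(1+\mu)\gamma/2r$. So neither $p$ nor $p\sqrt r$ can increase while $p\geq 1/2$, and exceptional rays in the inner zone obey

$$
p\le\max\big(\tfrac12,\ 1.1\sqrt{r_0/r}\,\big). \tag{14}
$$

If an exceptional ray reaches the outer zone, or starts there, it has

$$
Z=(F/r^2)^{1/4}\,p\,V^{-1/2}\le\varepsilon^{1/4}V_1^{-1/2},\qquad H^2F\le\varepsilon^3 .
$$

It then satisfies eq. (13) until it next enters $r<r_0$, and we count it as ordinary.

We can now improve the bounds on $\mathcal T$. Note that

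$$
V^2I(1-\mu)^2=\frac{H^2F}{V^2(1+\mu)^2}=\frac{V^2\gamma^4Z^4}{(1-\mu)^2},\qquad
\int_{-1}^1\min\Big\{\frac{\alpha^2}{(1+\mu)^2},\frac{\beta^2}{(1-\mu)^2}\Big\}d\mu=\alpha\beta .
$$

We apply this to the ordinary rays, using both parts of eq. (13). The exceptional rays contribute at most $C\varepsilon$ to $\mathcal T$, by eq. (14). The function $(1+V)^3e^{-2V}$ is largest at $V=1/2$, so

$$
(1+V)\mathcal T\le\frac{27}{128}(1+V)^3e^{2-2V}+o(1)\le\frac{729\,e}{1024}+o(1)<1.95 .
$$

Finally, $\mathcal T-\Pi/4=\frac32V^2\langle I(1-\mu^2)(p^2-\frac14)\rangle$. Only directions with $p>1/2$ contribute positively, and ordinary rays have $I\le C$ there. In the inner zone this gives $\mathcal T-\Pi/4\le C(V_1^2+\varepsilon)$.

### 3.2 The mass in the inner zone

For $r\ge R$, eq. (14) shows that exceptional rays have $\mu>1/2$. They can therefore only remove mass through a curve with $w\le1/2$. On $r=R$ we have $w=-V/\Gamma=o(1)$. Equations (7) and (13) give

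$$
\frac{dm}{dt}\le(1+o(1))\,4\pi R^2\bar\rho\;\frac{9e^4}{8}\cdot\frac12\int_{-1}^0\frac{-\mu\,d\mu}{(1-\mu)^4}
=(1+o(1))\frac{9e^4}{512}\frac{R^2}{t^2}<\frac{R^2}{t^2}.
$$

This is eq. (11). In particular $m(t,R)\le C\varepsilon r_0$.

From any other point of the inner zone with $r>R$, follow the curve $dr/dt=1/4$ backwards until it meets $r=R$ or $t=t_0$. The curve stays in the zone and lasts at most $4r\le t/2$. Along it $dm/dt\le CH^2r^2$. For $r<R$ we use $\partial_rm\ge0$. Altogether,

$$
m/r\le C\varepsilon r_0/r+CV^2\qquad\text{in the inner zone}. \tag{15}
$$

Equations (5) and (6) give $|\partial_r\ln N|\le C(m/r^2+\partial_rm/r+H^2r)$. Integrating inwards from $V_1$ yields $|N-1|\le C(\theta^{1/2}+\varepsilon+V_1^2)$. The first line of eq. (12) is now improved.

### 3.3 The disturbance on the horizon scale

It remains to show that the wake of the hole cannot grow under its own gravity. We use the relative entropy method of Dafermos and DiPerna [13]. Write

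$$
\delta I=I-1,\qquad \nu=N-1,\qquad \phi=m/r-V^2/2,\qquad J=a\bar\rho\,\langle f(I)\,\ell\rangle .
$$

The part of $J$ containing $I^{3/4}$ is conserved. Up to a constant factor, it is the number current of the Vlasov distribution equal to $1$ for $\omega^4\le\bar\rho I$ and to $0$ otherwise. For the other two parts we use $\nabla\cdot T=0$, $\nabla\cdot n=K+2H$ and

$$
T^{\alpha\beta}\nabla_\alpha n_\beta=\bar\rho\,\big\langle I\,[\,\mu\Gamma\partial_r\ln N+\mu^2K+(1-\mu^2)H\,]\big\rangle .
$$

On inserting $K$ and eq. (6), the products $\langle I\mu\rangle\langle I\mu^2\rangle$ cancel. The result is the exact identity

$$
\nabla\cdot J=-\frac{a\bar\rho H}{N}\,\mathcal S,\qquad 
\mathcal S=\nu\langle\delta I\rangle+\frac{\langle\mu\,\delta I\rangle}{\Gamma}\Big(\frac{N\phi}V+2V\nu\Big). \tag{16}
$$

The charge of $J$ in the region $V\ge\theta$ is $3atY$. The flux through the boundary $V=\theta$, whose velocity is $w=o(1)$, is $4\pi r^2Na\bar\rho\langle f(I)(\mu-w)\rangle$.

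Let $m_\theta(t)$ be the mass inside this boundary. By eq. (15), $0\le m_\theta\le C\theta^3t$. By eqs. (7) and (13),

$$
\dot m_\theta\le C\theta^2-2\pi r^2N\bar\rho\,\langle I(\mu-w)_+\rangle .
$$

Since $0\le f\le I+\frac13$, the flux is at most $a(C\theta^2-2\dot m_\theta)$. Hence

$$
t\dot Y+\frac32Y\le\mathcal B+C\theta^2-\frac23\dot m_\theta,\qquad 
\mathcal B=-\frac12\int_\theta^{1+\varepsilon}\mathcal S\,\frac{V^2dV}{\Gamma}. \tag{17}
$$

With a prime for $\partial/\partial V$, eqs. (5) and (6) read

$$
(V\phi)'=\frac32V^2\Big(\langle\delta I\rangle+\frac V\Gamma\langle\mu\,\delta I\rangle\Big),\qquad 
\Gamma^2\nu'=N\Big(\frac\phi V+\frac32V\langle\mu^2\delta I\rangle\Big)+2V\nu . \tag{18}
$$

Both $\phi$ and $\nu$ vanish at $V=1+\varepsilon$. We compare these equations with their linearization. For a function $\Theta(V,\mu)$ on $0\le V\le1$, put $\|\Theta\|^2=\int\langle\Theta^2\rangle V^2dV$ and define

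$$
V\phi_L=6\int_0^V\langle(1+V\mu)\Theta\rangle V^2dV,\qquad 
\nu_L'=\frac{\phi_L}V+6V\langle\mu^2\Theta\rangle+2V\nu_L,\qquad \nu_L(1)=0 . \tag{19}
$$

The Appendix proves that, if $\phi_L(1)=0$, then

$$
B(\Theta)\equiv-\int_0^1\Big[\frac{\phi_L}{V}\langle\mu\Theta\rangle+\nu_L\langle(1+2V\mu)\Theta\rangle\Big]V^2dV\le\frac75\|\Theta\|^2 . \tag{20}
$$

We now estimate the nonlinear errors. The constants in $O(\cdot)$ may depend on $\delta,V_1,C_*$, but not on $\theta$ or $\varepsilon$, and we take $\varepsilon\le\theta^3$.

Split $\delta I=4\tilde\Theta+\chi$. Here $4\tilde\Theta=\delta I$ where $|\delta I|\le\delta$ and $\theta\le V\le1$, and $\tilde\Theta=0$ elsewhere. We have $f\ge(1-C\delta)\,\delta I^2/8$ for $|\delta I|\le\delta$, and $f\ge\delta|\delta I|/C$ otherwise. Thus eq. (12) gives

$$
\|\tilde\Theta\|=O(\theta),\qquad \int_\theta^{1+\varepsilon}\langle|\chi|\rangle V^2dV=O(\theta^2).
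$$

Integrate the first equation of (18) outwards from $\theta$, where $V\phi=O(\theta^3)$. Then integrate the second inwards. For $V\ge\theta$ we obtain

$$
\phi=O(\theta V^{1/2}+\theta^2/V)=O(\theta),\qquad \nu=O(\theta). \tag{21}
$$

Since $\Gamma^2=1-2\phi$, this improves the second line of eq. (12).

For $\theta\le V\le\theta^{2/3}$, eq. (15) and $m\ge0$ give $|\phi|\le CV^2$. Combining this with eq. (21), we get $\phi/V=O(\theta^{2/3})$ for all $V\ge\theta$. So $\chi$ contributes only $O(\theta^{8/3})$ to $\mathcal B$.

Because $\phi(1+\varepsilon)=0$, we can subtract a constant of size $O(\theta^2)$ from $\tilde\Theta$ to obtain a function $\Theta$ with $\phi_L(1)=0$. Subtracting eq. (19) from eq. (18) gives

$$
\phi-\phi_L=O(\theta^2/V),\qquad \nu-\nu_L=O(\theta^2/V)\qquad(\theta\le V\le1).
$$

By the Cauchy–Schwarz inequality, replacing $\phi$ by $\phi_L$ changes $\mathcal B$ by $O(\theta^{5/2})$. Replacing $\nu$ by $\nu_L$, $\tilde\Theta$ by $\Theta$, and $N,\Gamma$ by $1$ changes it by $O(\theta^3)$. Also $2\|\Theta\|^2\le(1+C\delta)Y+O(\theta^3)$. Hence

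$$
\mathcal B=2B(\Theta)+O(\theta^{5/2})\le\frac75(1+C\delta)Y+O(\theta^{5/2})\le\frac{29}{20}Y+\theta^2 ,
$$

once $\delta$ and then $\theta$ are small enough.

Gravity therefore amplifies the disturbance more slowly than the rate $3/2$ at which the expansion dilutes it. For $\tilde Y=Y+2m_\theta/3t$, eq. (17) becomes

$$
t\,\frac{d\tilde Y}{dt}\le-\frac{\tilde Y}{20}+C_0\theta^2 ,
$$

with $C_0\ge1$ an absolute constant. Since $\tilde Y(t_0)\le\theta^2$, we get $Y\le20C_0\theta^2$. The choice $C_*=21C_0$ improves the last line of eq. (12).

All of eq. (12) thus holds at all times, and so does eq. (11). No sphere in $r\ge r_0$ is trapped, because $\ell_+(r)=\gamma>0$. This proves Theorem 1.

## 4. Impossibility of self-similar growth

We now drop the assumption that the hole is small. Let the solution be exactly Friedmann outside the particle horizon $V=1$. The mass decreases along an ingoing radial ray that leaves this surface at time $t$, so the apparent horizon that the ray meets has mass at most $t$. The pole in eq. (1) therefore cannot be taken literally. The real question is whether the hole can keep pace with the horizon, as it does in the critical solution $M=\frac{32}{81}t$ of eq. (1).

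Call a solution *self-similar* if the Friedmann dilation $\xi=2t\partial_t+2r\partial_r$ extends to the interior, with $\mathcal L_\xi g=4g$ and with $F/r^2$ invariant.

**Theorem 2.** *A self-similar solution that is exactly Friedmann for $V\ge1$ has no black hole apparent horizon. If $m\ge0$, it has no event horizon either.*

Since $m\ge0$ holds automatically outside an apparent horizon, we may assume it in proving both statements.

Label the ingoing radial rays by $\sigma$, where $r=e^{2\sigma}$ at $V=1$. The vector $\xi$ is a Killing vector of $\hat g=g/r^2$. Let $\zeta$ be an affine parameter of $\hat g$ along the rays, with $\zeta=0$ at $V=1$. Then

$$
ds^2=r^2\big(-2D(\zeta)\,d\sigma^2-2\,d\sigma\,d\zeta+d\Omega^2\big),\qquad r=e^{2\sigma}x(\zeta),\qquad \xi=\partial_\sigma , \tag{22}
$$

with $D(0)=0$, $x(0)=1$ and $x'(0)=0$. Primes now denote $d/d\zeta$. The outgoing null vector is $l=\partial_\sigma-D\partial_\zeta$.

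The trace-free part of eq. (2) says that $\hat\nabla_a\hat\nabla_b(1/r)-4\pi T_{ab}/r$ is proportional to $\hat g_{ab}$. Its $\zeta\zeta$ component shows that $1/x$ is convex, so $y=-x'/x\ge0$. The mass is given by $1-2m/r=2y(2+Dy)$. Therefore, as long as $D\ge0$,

$$
0\le y\le\tfrac14,\qquad x^2\ge e^{-\zeta/2}. \tag{23}
$$

The component along the orthogonal vectors $\xi=l+D\partial_\zeta$ and $l-D\partial_\zeta$ gives, for $U=Dx^2$,

$$
U'=2x^2-\tfrac12j,\qquad j=4\pi x^2\big[T(l,l)-D^2T(\partial_\zeta,\partial_\zeta)\big]. \tag{24}
$$

We next bound the flux $j$. Along a ray, $q=-k\cdot\xi/L$ is conserved, as in the self-similar solutions of Martín-García and Gundlach [14]. With $P=-k\cdot l/L$ we have $q=P+D/2P$. The rate of change of $\zeta$ is proportional to $P-D/2P=\pm\sqrt{q^2-2D}$. Since $|dP/P|=|d\mu|/(1-\mu^2)$, eq. (4) gives

$$
j=\frac34e^{-4\sigma}\int_0^\infty F\Big(P^2-\frac{D^2}{4P^2}\Big)\frac{dP}P
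=\frac34e^{-4\sigma}\int_{\sqrt{2D}}^\infty(F_{\rm in}-F_{\rm out})\,q\,dq .
$$

Suppose that $D$ is increasing on $[0,\zeta]$. An ingoing ray at $\zeta$ then has no turning point in its past, and it crossed $V=1$ at some $\sigma_s\le\sigma$. There $q^2=(1-\mu)/(1+\mu)$ and $I=1$, so $F=16e^{4\sigma_s}q^4/(1+q^2)^4$. Discarding $F_{\rm out}$, we find

$$
j\le12\int_{\sqrt{2D}}^\infty\frac{q^5\,dq}{(1+q^2)^4}
=2\Big[1-\Big(\frac{2D}{1+2D}\Big)^3\Big]\le\min\Big(2,\frac6{1+2D}\Big). \tag{25}
$$

At $\zeta=0$ we have $U'=1$. As long as $U'>0$, the function $D=U/x^2$ is increasing and eq. (25) applies. With $S=x^2+2U$, eqs. (23)–(25) then give

$$
U'\ge2e^{-\zeta/2}-1,\qquad U'\ge x^2\Big(2-\frac3S\Big),\qquad S'\ge x^2\Big(\frac72-\frac6S\Big).
$$

The first inequality keeps $U'$ positive for $\zeta<2\ln2$. At $\zeta=2\ln2$ it yields

$$
S\ge\tfrac92-4\ln2>\tfrac{12}7 .
$$

From there on the third inequality keeps $S>12/7$, and the second gives $U'\ge x^2/4$. So $U'$ never vanishes, and $D>0$ for all $\zeta>0$.

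It follows that $l(r)/r=2+Dy\ge2$, and no sphere is trapped or marginally trapped. Outgoing radial rays obey $d\zeta/d\sigma=-D<0$, so $r=e^{2\sigma}x\to\infty$ along every one of them. This proves Theorem 2.

## 5. Conclusions

For free-streaming radiation, the bound $\delta M/M\lesssim M/t_0$ that Custodio and Horvath obtained from a rate equation is a consequence of the nonlinear Einstein equations, provided the hole is a small disturbance at $t_0$. The ingoing radiation can be blueshifted only by a bounded factor, and the wake of the hole is diluted faster than gravity amplifies it. Absorption after $t_0$ then lengthens the evaporation time of such a hole by a relative amount of at most order $M/t_0$.

For holes of any size, the centrifugal barrier reflects too much radiation to allow self-similar growth. This extends the Carr–Hawking result to collisionless radiation. It shows that the critical solution of eq. (1) has no relativistic counterpart, at $M/t=32/81$ or at any other ratio.

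These results have limits. They assume spherical symmetry and purely collisionless radiation. Theorem 1 is a bound on smooth solutions, and we have not computed $\varepsilon$ or recovered the coefficient $81/32$. We have also not proved that a hole of horizon size must reach the regime of Theorem 1, so unbounded growth that is not self-similar is not excluded for such holes.

## Appendix: a bound on the gravitational feedback

We prove eq. (20). Here $\|\cdot\|$ is the norm of $L^2(0,1)$ when applied to functions of $V$ alone, and we drop the subscript $L$.

Let $x_i=V\langle P_i(\mu)\Theta\rangle$, where $P_i$ are the Legendre polynomials. Then

$$
X^2\equiv\int(x_0^2+3x_1^2+5x_2^2)\,dV\le\|\Theta\|^2 .
$$

With $s=x_0+Vx_1$, eq. (19) reads

$$
6s=\phi'+\phi/V,\qquad \nu'=\phi/V+2(x_0+2x_2)+2V\nu .
$$

We have $\phi(1)=0$, and $\phi=o(V^{1/2})$ at the origin. Hence $\int V\phi s=\frac1{12}\|\phi\|^2$ and

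$$
36\|s\|^2=\int\Big(\phi'^2+\frac{2\phi^2}{V^2}\Big)dV\ge20\|\phi\|^2 . \tag{26}
$$

The last step holds because the lowest eigenvalue is the square of $4.49\ldots$, the first positive zero of the spherical Bessel function $j_1$.

Now $B=-\int[x_1\phi+V\nu(s+Vx_1)]\,dV$. Integrate the term $V\nu s=\nu(V\phi)'/6$ by parts and substitute $x_0=s-Vx_1$. This gives $B=B_1+B_2$, where

$$
B_1=\int\Big[\frac7{36}\phi^2-\Big(1+\frac{V^2}3\Big)\phi x_1+\frac23V\phi x_2\Big]dV,\qquad 
B_2=\int V^2\nu\Big(\frac\phi3-x_1\Big)dV .
$$

For $\kappa=4/5$, minimize the integrand of $\kappa X^2-B_1$ over $x_1$ and $x_2$ at fixed $s$ and $\phi$. The value of $\int V\phi s$ found above and eq. (26) then give

$$
\kappa X^2-B_1\ge\int\Big[\frac{3\kappa s^2}{3+V^2}-\Big(\frac16+\frac{3+V^2}{36\kappa}+\frac{V^2}{45\kappa}\Big)\phi^2\Big]dV
\ge\frac35\|s\|^2-\frac13\|\phi\|^2\ge0 .
$$

For $B_2$, the equation for $\nu$ gives

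$$
|\nu(V)|\le\int_V^1\Big(\frac{|\phi|}{V'}+2|x_0+2x_2|\Big)dV' .
$$

By the Cauchy–Schwarz inequality,

$$
\|V^2\nu\|\le\frac{\|\phi\|}{\sqrt{20}}+\frac{2\|x_0+2x_2\|}{\sqrt{30}} .
$$

Put $a_i=\|x_i\|$. Equation (26) gives $\|\phi\|\le3(a_0+a_1)/\sqrt5$. Therefore

$$
B_2\le\frac14\big(\|V^2\nu\|+\|\phi/3-x_1\|\big)^2\le\frac14(1.12\,a_0+1.75\,a_1+0.74\,a_2)^2
\le\frac14\Big(1.12^2+\frac{1.75^2}3+\frac{0.74^2}5\Big)X^2\le\frac35X^2 .
$$

Adding the two bounds gives $B\le\frac75X^2$, which proves eq. (20).
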